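\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CAT}{\textup{CAT}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Solid angles and rigidity of hypersurfaces]
{Solid angles and rigidity of hypersurfaces\\ in Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

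\begin{abstract}
We give a short proof of Ghomi's theorem that a closed infinitesimally convex hypersurface in a Cartan-Hadamard manifold $M^n$, $n\geq 3$, of curvature at most $k\leq 0$ encloses a convex body of constant curvature $k$, provided that $M$ has curvature $k$ on the planes tangent to the hypersurface. Embeddedness, convexity, and rigidity all follow from one inequality for solid angles, obtained by applying Bishop's volume bound to a wave front in the model space. The proof uses no earlier convexity theorem for closed hypersurfaces, nor the theorems of Schur, Reshetnyak, or Kirszbraun.
\end{abstract}

\maketitle

\section{Introduction}

Fix $k\leq 0$. As in \cite{ghomi2023}, by a $\CAT^n(k_{\leq 0})$ \emph{manifold} we mean a simply connected Riemannian $n$-manifold $M$, complete as a metric space, whose sectional curvature $K_M$ is at most $k$, and whose boundary, if any, has nonnegative principal curvatures for the outward normal. Those without boundary are \emph{Cartan-Hadamard} manifolds. A compact set with interior points is a \emph{convex body} if the geodesic between any two of its points stays in it, and is \emph{$k$-flat} if $K_M\equiv k$ there. \emph{Closed} hypersurfaces are compact, connected, and without boundary. A hypersurface is \emph{infinitesimally convex} if its second fundamental form is semidefinite at each point, with a sign that may depend on the point. We give a new proof of the following result, which Ghomi \cite[Thm.~1.1]{ghomi2023} established for $\Cl^n$ hypersurfaces.

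\begin{theorem}\label{thm:main}
Let $M$ be a $\CAT^n(k_{\leq 0})$ manifold, $n\geq 3$, and $\Gamma$ be a closed $\Cl^3$ hypersurface immersed in $M$. If $\Gamma$ is infinitesimally convex, and $K_M(\sigma)=k$ for every plane $\sigma$ tangent to $\Gamma$, then $\Gamma$ is an embedded sphere, and is the boundary of a $k$-flat convex body.
\end{theorem}

When $M$ is the \emph{model space} $\M^n_k$, i.e., the Euclidean or hyperbolic space of curvature $k$, this is due to Chern-Lashof \cite{chern-lashof}, Sacksteder \cite{sacksteder}, and do Carmo-Warner \cite{docarmo-warner}. Strictly convex surfaces in $3$-manifolds were treated by Schroeder-Strake \cite{schroeder-strake} and Ghomi-Spruck \cite{ghomi-spruck}. The proof in \cite{ghomi2023} has two stages. Convexity is derived from the theorems of Sacksteder and Alexander \cite{alexander}. Flatness then requires a generalization of Schur's bow lemma, Reshetnyak's majorization theorem, and the Kirszbraun theorem of Lang-Schroeder. Both stages have been revisited recently. For $\partial M=\emptyset$, Ghomi \cite{ghomi2026} replaced Sacksteder's theorem by a maximum principle, which also lowers the regularity needed, and concluded again by Alexander's theorem. Schur's theorem was sharpened in \cite{ghrs,ghomi-stavroulakis}, but flatness in \cite{ghrs} still rests on majorization and Kirszbraun extension.

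Here the two stages are replaced by a single estimate: on average, a geodesic ray from a point off $\Gamma$ meets $\Gamma$ at most once. In Section \ref{sec:immersion} we immerse the universal cover of $\Gamma$ in $\M^n_k$, prescribing as shape operator the \emph{absolute value} of that of $\Gamma$. Thus we never need to show that the sign is constant. In Section \ref{sec:angle} we let a spherical wave in $M$ reach $\Gamma$, and continue it in $\M^n_k$ from the outer side of this immersion. The resulting front is at least as curved as a sphere, which bounds its area and yields the estimate. In Section \ref{sec:proof} we observe that rays from a point inside $\Gamma$ meet it at least once. So equality holds, and the theorem follows.

Several ingredients have precedents. Lemma \ref{lem:R} is a form of \cite[Lem.~2.2]{ghomi2023}, and the plan of moving $\Gamma$ to $\M^n_k$ also comes from that paper, where it is attributed to Petrunin. Matching upper and lower bounds for the area of geodesic spheres underlies the gap theorems of Greene-Wu \cite{greene-wu} and Seshadri \cite{seshadri}. Our front is generated by a gradient plus a normal vector, like the map used by Brendle \cite{brendle}, and we detect embeddedness through multiplicity, as Li-Yau \cite{li-yau} do. The last step resembles the treatment of the equality case by Chen-Ghomi-Wang \cite{cgw}. None of the results mentioned so far is used in the proof.

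\section{A Locally Convex Immersion}\label{sec:immersion}

Here we construct a copy of $\Gamma$ in the model space which always bends to the same side. From now on $M$ and $\Gamma$ are as in Theorem \ref{thm:main}, and we rescale so that $k=0$ or $k=-1$. Let $g=\langle\cdot,\cdot\rangle$, $\nabla$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ be the metric, connection, and curvature of $M$, and $\ol\nabla$, $\ol R$ be the connection and curvature of $\Gamma$. For a local unit normal $N$ of $\Gamma$, the \emph{shape operator} is $AX:=\nabla_XN$. Set $B:=A$ where $A\geq 0$, and $B:=-A$ where $A\leq 0$. Then $B$ does not depend on the choice of $N$, so it is defined on all of $\Gamma$, and
\begin{equation}\label{eq:B}
\langle BX,X\rangle=|\langle AX,X\rangle|.
\end{equation}
Let $\tilde\Gamma$ be the universal Riemannian cover of $\Gamma$. Objects on $\Gamma$ and their lifts will be denoted by the same symbols.

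\begin{proposition}\label{prop:immersion}
There is a $\Cl^2$ isometric immersion $f\colon\tilde\Gamma\to\M^n_k$ whose shape operator, with respect to a $\Cl^1$ unit normal field $\tilde N$, is $B$.
\end{proposition}

The hypothesis on tangent planes enters only through the next lemma. Write $(X\wedge Y)Z:=\langle Y,Z\rangle X-\langle X,Z\rangle Y$.

\begin{lemma}\label{lem:R}
$R(X,Y)Z=k(X\wedge Y)Z$ for all $x\in\Gamma$ and $X,Y,Z\in T_x\Gamma$.
\end{lemma}
\begin{proof}
Set $Q(X,Y):=R(X,Y)-k\,X\wedge Y$, and fix $Y\in T_x\Gamma$. The self-adjoint operator $V\mapsto Q(V,Y)Y$ on $T_xM$ is negative semidefinite, since $K_M\leq k$. Its quadratic form vanishes on $T_x\Gamma$, so $T_x\Gamma$ lies in its kernel. Thus $Q(X,Y)Y=0$ for all $X,Y\in T_x\Gamma$. As $Q(X,X)=0$ too, $Q(X,Y)Z$ is alternating on $T_x\Gamma$. The first Bianchi identity now reads $3Q(X,Y)Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:immersion}]
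By Lemma \ref{lem:R}, the Gauss and Codazzi equations of $\Gamma$ are
\begin{equation}\label{eq:GC}
\ol R(X,Y)=k\,X\wedge Y+AX\wedge AY,\qquad (\ol\nabla_XA)Y=(\ol\nabla_YA)X.
\end{equation}
We claim that $B$ is locally Lipschitz and satisfies \eqref{eq:GC} almost everywhere. Take a coordinate ball in which $A$ is $L$-Lipschitz. If $\tr A$ has opposite signs at $x$ and $y$, then it vanishes at a point of the segment $xy$, where $A=0$ by semidefiniteness. So $|B(x)-B(y)|\leq|A(x)|+|A(y)|\leq L|x-y|$. Otherwise $B(x)-B(y)=\pm(A(x)-A(y))$. Hence $B$ is $L$-Lipschitz. The first equation in \eqref{eq:GC} is unaffected by the sign of $A$. The second holds for $B$ on the open set $\{B\neq 0\}$, where the sign in $B=\pm A$ is locally constant. It also holds almost everywhere on $\{B=0\}$, because the derivative of a Lipschitz function vanishes almost everywhere on its zero set. This proves the claim.

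It remains to check that the usual proof of Bonnet's existence theorem accepts Lipschitz data. On the bundle $T\tilde\Gamma\oplus\R\tilde N\oplus\R f$, where $\tilde N$ and $f$ are for now formal sections, define a connection by
$$
D_XY:=\ol\nabla_XY-\langle BX,Y\rangle\tilde N-k\langle X,Y\rangle f,\qquad D_X\tilde N:=BX,\qquad D_Xf:=X.
$$
In a coordinate ball its connection matrix $\omega$ is Lipschitz, and the claim says that $d\omega+\omega\wedge\omega=0$ almost everywhere. Let the subscript $j$ denote mollification at scale $1/j$. Then $\omega_j\to\omega$ and
$$
d\omega_j+\omega_j\wedge\omega_j=\omega_j\wedge\omega_j-(\omega\wedge\omega)_j\to 0,
$$
both locally uniformly. So the holonomy of $\omega_j$ around any loop in the ball converges both to that of $\omega$ and to the identity. Since $\tilde\Gamma$ is simply connected, $D$ therefore has a global parallel frame, which is $\Cl^1$ because $\omega$ is continuous. This frame identifies every fiber with $\R^{n+1}$, and $D$ with ordinary differentiation. Then $f$ and $\tilde N$ become $\Cl^1$ maps with $df(X)=X$ and $d\tilde N(X)=BX$. The first of these equations shows that $f$ is $\Cl^2$.

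If $k=-1$, then $D$ preserves the Lorentz metric which extends $g$, makes the three summands orthogonal, and has $\langle\tilde N,\tilde N\rangle=1=-\langle f,f\rangle$. So $f$ maps into a sheet of the hyperboloid, which is $\M^n_{-1}$. If $k=0$, then $D$ preserves $T\tilde\Gamma\oplus\R\tilde N$ and its metric. So this subbundle becomes a fixed Euclidean hyperplane, and $f$ maps into a translate of it. In either case $f$ is the desired immersion.
\end{proof}

\begin{note}
Bonnet's theorem for data of low regularity goes back to Hartman-Wintner \cite{hartman-wintner}, and a similar approximation of holonomy appears in \cite[Sec.~3.1]{ghrs}. Cutting a tensor along the zero set of $A$ is also a step in the maximum principle of \cite[Sec.~2, 3]{ghomi2026}.
\end{note}

\section{The Solid Angle Inequality}\label{sec:angle}

Here we prove the estimate on which Theorem \ref{thm:main} rests. By the Cartan-Hadamard theorem, any two points $p$, $q\in M$ are joined by a unique geodesic $pq$, which is minimizing and depends continuously on its ends, and $\exp_p^{-1}$ is a diffeomorphism of $M$ onto a subset of $T_pM$ that is star-shaped about the origin. This holds also when $\partial M\neq\emptyset$, since $M$ is then still a $\CAT(k)$ space \cite{abb}, \cite[II.4.1]{bridson-haefliger}, and its shortest paths solve the geodesic equation by the convexity of $\partial M$ \cite{bishop}.

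Set $\sn(t):=t$ if $k=0$, $\sn(t):=\sinh t$ if $k=-1$, and $\ct:=\sn'/\sn$. We write $|\Sigma|$ for the area of an immersed hypersurface $\Sigma$, counted with multiplicity, and $\Sph^{n-1}$ for the unit sphere in $\R^n$.

\begin{proposition}\label{prop:angle}
Let $p\in M$, $r$ be the distance from $p$, and $m\geq 0$ be the number of points of $\Gamma$ which the immersion sends to $p$. Then
\begin{equation}\label{eq:angle}
\int_\Gamma\frac{|\langle\nabla r,N\rangle|}{\sn^{n-1}(r)}\leq\Big(1-\frac m2\Big)|\Sph^{n-1}|.
\end{equation}
\end{proposition}

We need two standard comparison facts. The first contains the Rauch and Hessian comparison theorems.

\begin{lemma}\label{lem:jacobi}
In a manifold of curvature at most $k$, let $J(t)$, $0\leq a\leq t\leq b$, be a Jacobi field orthogonal to a unit speed geodesic. Suppose that either $a=0$ and $J(0)=0\neq J'(0)$, or else $a>0$, $J(a)\neq 0$, and
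\begin{equation}\label{eq:J}
\langle J'(t),J(t)\rangle\geq\ct(t)\,|J(t)|^2
\end{equation}
at $t=a$. Then \eqref{eq:J} holds on $(a,b]$, and $|J|/\sn$ is nondecreasing.
\end{lemma}
\begin{proof}
As long as $J\neq 0$, Jacobi's equation gives $|J|''\geq-k|J|$, while $\sn''=-k\sn$. So $W:=\sn|J|'-\sn'|J|=\sn^2\cdot(|J|/\sn)'$ is nondecreasing. Its limit at $a$ is nonnegative. Hence $W\geq 0$, which keeps $J$ from vanishing later and gives both assertions.
\end{proof}

The second is the only place where we use that $n\geq 3$.

\begin{lemma}\label{lem:area}
Let $\Sigma$ be a complete connected $\Cl^2$ hypersurface immersed in $\M^n_k$, with principal curvatures at least $\ct(T)$ for some $T>0$. Then $|\Sigma|\leq\sn^{n-1}(T)|\Sph^{n-1}|$.
\end{lemma}
\begin{proof}
By the theorems of Myers and Bishop \cite[Chp.~11, 12]{lee}, a complete connected manifold of dimension $d\geq 2$ and curvature at least $1/\rho^2$ has volume at most $\rho^d|\Sph^d|$. If $\Sigma$ is smooth we are done, since by Gauss' equation its curvature is at least $k+\ct^2(T)=1/\sn^2(T)$. In general, let $0<\delta<1$. Smooth immersions are dense in the strong $\Cl^2$ topology \cite[Chp.~2]{hirsch}, and $\ct$ is strictly decreasing. So there is a smooth immersion with principal curvatures at least $\ct(T+\delta)$, whose metric is at least $1-\delta$ times that of $\Sigma$, and hence is complete. Apply the smooth case and let $\delta\to 0$.
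\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:angle}]
First we smooth $r$. By Lemma \ref{lem:jacobi}, $\nabla^2r\geq\ct(r)(g-dr^2)$. Equivalently, $\nabla^2(r^2/2)\geq g$ if $k=0$, and $\nabla^2\cosh r\geq(\cosh r)g$ if $k=-1$. For $\epsilon>0$ define a smooth function $u>0$ on $M$ by
$$
u^2=r^2+\epsilon^2\quad\text{if }k=0,\qquad\qquad\cosh u=\cosh\epsilon\,\cosh r\quad\text{if }k=-1.
$$
Then the last two inequalities hold with $u$ in place of $r$. This and a differentiation give
\begin{equation}\label{eq:u}
\nabla^2u\geq\ct(u)(g-du^2),\qquad\qquad|\nabla u|^2=1-\frac{\sn^2(\epsilon)}{\sn^2(u)}.
\end{equation}
So on $\Gamma$ we have a positive function
\begin{equation}\label{eq:w}
w:=\sqrt{1-|\ol\nabla u|^2}=\sqrt{\langle\nabla u,N\rangle^2+\frac{\sn^2(\epsilon)}{\sn^2(u)}}.
\end{equation}

Next we construct the wave front. Let $f$, $\tilde N$ be given by Proposition \ref{prop:immersion}, identify each tangent vector $X$ of $\tilde\Gamma$ with $df(X)$, and let $\tilde\nabla$ be the connection of $\M^n_k$. Then
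$$
\nu:=\ol\nabla u+w\tilde N
$$
is a $\Cl^1$ unit vector field along $f$, with $\langle\nu,X\rangle=du(X)$. Since $w\geq|\langle\nabla u,N\rangle|$, \eqref{eq:B} and \eqref{eq:u} yield
\begin{equation}\label{eq:nu}
\begin{aligned}
\langle\tilde\nabla_X\nu,X\rangle
&=\ol\nabla{}^2u(X,X)+w\langle BX,X\rangle\\
&=\nabla^2u(X,X)-\langle\nabla u,N\rangle\langle AX,X\rangle+w|\langle AX,X\rangle|\\
&\geq\ct(u)\big(|X|^2-du(X)^2\big).
\end{aligned}
\end{equation}
Fix $T>\max_\Gamma u$, and for $x\in\tilde\Gamma$ set
$$
\gamma_x(t):=\exp_{f(x)}\big((t-u(x))\,\nu(x)\big),\qquad\qquad F(x):=\gamma_x(T)\in\M^n_k.
$$
Varying $x$ in a direction $X\neq 0$ produces a Jacobi field $J$ along $\gamma_x$ with
$$
J(u)=X-du(X)\,\nu,\qquad J'(u)=\tilde\nabla_X\nu,\qquad J(T)=dF(X),
$$
where $u=u(x)$. The first two vectors are orthogonal to $\nu$, so $J$ is orthogonal to $\gamma_x$. Furthermore $|J(u)|^2=|X|^2-du(X)^2\geq w^2|X|^2>0$, and \eqref{eq:nu} states that \eqref{eq:J} holds at $t=u$. Thus Lemma \ref{lem:jacobi} gives
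$$
|dF(X)|^2\geq\frac{\sn^2(T)}{\sn^2(u)}\big(|X|^2-du(X)^2\big),\qquad\langle J'(T),J(T)\rangle\geq\ct(T)|J(T)|^2.
$$
By the first inequality $F$ is an immersion, and is complete since $\min_\Gamma w>0$. Its Jacobian is at least $w\sn^{n-1}(T)/\sn^{n-1}(u)$, because $g-du^2$ has determinant $w^2$ on $T\Gamma$. The unit normal $\gamma_x'(T)$ of $F$ is $\Cl^1$ in $x$. So $F$ locally parametrizes graphs of functions with $\Cl^1$ gradient, i.e., it defines a $\Cl^2$ hypersurface. By the second inequality, the principal curvatures of this hypersurface are at least $\ct(T)$. Hence, by Lemma \ref{lem:area},
\begin{equation}\label{eq:eps}
\int_\Gamma\frac{w}{\sn^{n-1}(u)}\leq\int_{\tilde\Gamma}\frac{w}{\sn^{n-1}(u)}\leq|\Sph^{n-1}|.
\end{equation}

Finally fix $\delta>0$ and let $\epsilon\to 0$. On $\{r\geq\delta\}$ the integrand in \eqref{eq:eps} converges uniformly to that in \eqref{eq:angle}. The set $\{r<\delta\}\subset\Gamma$ contains disjoint neighborhoods of the $m$ points sent to $p$. In each such neighborhood $U$ take coordinates $y$ which are centered and orthonormal at that point, and substitute $y=\epsilon z$. Since $r=|y|+o(|y|)$, we have $u/\epsilon\to\sqrt{1+|z|^2}$. So, by \eqref{eq:w} and Fatou's lemma,
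$$
\liminf_{\epsilon\to 0}\int_U\frac{w}{\sn^{n-1}(u)}
\geq\liminf_{\epsilon\to 0}\int_U\frac{\sn(\epsilon)}{\sn^{n}(u)}
\geq\int_{\R^{n-1}}\frac{dz}{(1+|z|^2)^{n/2}}=\frac{|\Sph^{n-1}|}{2},
$$
the last integral being the solid angle of a hyperplane in $\R^n$. Adding these contributions in \eqref{eq:eps}, and letting $\delta\to 0$, gives \eqref{eq:angle}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Here we read off the three conclusions of the theorem from Proposition \ref{prop:angle}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For any $p\in M$, the integrand in \eqref{eq:angle} is positive near a point of $\Gamma$ farthest from $p$. So $m<2$, which means that $\Gamma$ is embedded. View $M$ as a star-shaped subset of $\R^n$ via the exponential map at some point. By the Jordan-Brouwer theorem, $\Gamma$ is the boundary of a bounded open set $\Omega\subset\R^n$. Each point of $\Omega$ lies on a segment from the origin to $\Gamma$. So $\Omega$ lies in $M$, and hence in its interior. Set $C:=\Omega\cup\Gamma$.

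Let $p\in\Omega$, $S$ be the unit sphere in $T_pM$, and $\pi\colon\Gamma\to S$ send $x$ to the initial direction of $px$. Every geodesic from $p$ leaves $\Omega$, so $\pi$ is onto. Let $\mathcal J(x)$ be the Jacobian, at $\pi(x)$, of the map $S\ni\theta\mapsto\exp_p(r(x)\theta)$. Then $\pi$ has Jacobian $|\langle\nabla r,N\rangle|/\mathcal J$. By Lemma \ref{lem:jacobi}, the Jacobi fields orthogonal to $px$ with $J(0)=0$ satisfy
\begin{equation}\label{eq:rauch}
|J(t)|\geq\sn(t)\,|J'(0)|,\qquad 0\leq t\leq r(x),
\end{equation}
and equality at $t=r(x)$ forces equality for all smaller $t$. So $\mathcal J(x)\geq\sn^{n-1}(r(x))$, with equality only if \eqref{eq:rauch} is an equality for all $J$ and $t$. Now the area formula and Proposition \ref{prop:angle} give
$$
|\Sph^{n-1}|\leq\int_S\#\pi^{-1}(\theta)\,d\theta
=\int_\Gamma\frac{|\langle\nabla r,N\rangle|}{\mathcal J}
\leq\int_\Gamma\frac{|\langle\nabla r,N\rangle|}{\sn^{n-1}(r)}
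\leq|\Sph^{n-1}|.
$$
Thus equality holds throughout. So, for every $p\in\Omega$,
\begin{enumerate}
\item[(i)] almost every $\theta\in S$ has exactly one preimage under $\pi$;
\item[(ii)] $\mathcal J=\sn^{n-1}(r)$ at every regular point of $\pi$.
\end{enumerate}

Suppose that $pq\not\subset C$ for some $p$, $q\in\Omega$. Then, for all $q'$ near $q$, the geodesic $pq'$ leaves $C$ and returns to $\Omega$, so it meets $\Gamma$ at least twice. The initial directions of these geodesics fill an open subset of $S$, contrary to (i). Hence $pq\subset C$ for all $p$, $q\in\Omega$, and by continuity for all $p$, $q\in C$. So $C$ is a convex body.

Lastly fix $p\in\Omega$. By Sard's theorem, for a dense set of $q\in\Omega$ the direction of $pq$ is a regular value of $\pi$. Extend $pq$ beyond such a point $q$ until it meets $\Gamma$, say at $x$. By (ii), equality holds in \eqref{eq:rauch} along $px$. So in polar coordinates about $p$,
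$$
g=dr^2+\sn^2(r)\,g_{\Sph^{n-1}}
$$
at $q$, and by continuity on all of $C$. This is the metric of $\M^n_k$. Hence $C$ is $k$-flat, and these coordinates embed it isometrically in $\M^n_k$. The embedding preserves geodesics, so its image is a convex body. Therefore $\Gamma$ is a sphere.
\end{proof}

\begin{note}
The intrinsic version \cite[Thm.~1.2]{ghomi2023} follows as well. There $M$ is compact and simply connected with $K_M\leq k$. Each component $\Gamma_i$ of $\partial M$ is simply connected, satisfies the hypotheses placed on $\Gamma$ above, and has a positive principal curvature somewhere for the outward normal. The proof of Proposition \ref{prop:immersion}, with $A$ in place of $B$, immerses $\Gamma_i$ in $\M^n_k$ as a closed $\Cl^3$ hypersurface with shape operator $A$. This hypersurface is convex by Theorem \ref{thm:main}, so $A$ does not change sign. Hence $A\geq 0$, and $M$ is a $\CAT^n(k_{\leq 0})$ manifold. Now apply the proof above to $\Gamma_1\subset M$. The set $\Omega$ is open and closed in the interior of $M$. So $M=C$, which is isometric to a convex body in $\M^n_k$.
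\end{note}

\end{document}
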